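\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cm}[1][\ell]{\mathcal{C}^-_{#1}}
\newcommand{\Km}{\mathcal{K}_4^-}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fG}{\bm{\mathcal{G}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\triangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof for the Tur\'an density of \\ tight cycles minus one hyperedge}
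\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cm$ be the $3$-uniform tight cycle of length $\ell$ with one hyperedge deleted. Balogh and Luo showed that $\Cm$ has Tur\'an density $1/4$ when $\ell$ is large and not divisible by $3$. Two computer-assisted proofs later extended this to every $\ell \ge 5$ not divisible by $3$. We give a short elementary proof of the extended result. Its core is a double counting argument, less than a page long, which shows that an $n$-vertex $3$-uniform hypergraph containing neither $\Cm[4]$ nor $\Cm[5]$ has at most $(n^3-n)/24$ hyperedges.

The same count also gives the sharp upper bound on the number of almost similar triangles in a planar point set.
\end{abstract}

\section{Introduction} \label{sec::Int}

Given a family $\fG$ of $3$-uniform hypergraphs (\emph{$3$-graphs}), a $3$-graph is \emph{$\fG$-free} if none of its subhypergraphs is isomorphic to a member of $\fG$. The largest number of hyperedges in a $\fG$-free $3$-graph on $n$ vertices is the \emph{Tur\'an number} $\ex(n,\fG)$. The ratio $\ex(n,\fG)/\binom{n}{3}$ is non-increasing in $n$, and its limit $\pi(\fG)$ is the \emph{Tur\'an density} of $\fG$. We drop the braces when the family has a single member. Few Tur\'an densities are known, see the survey~\cite{Kee}. A famous open case is $\Km$, the $3$-graph with four vertices and three hyperedges.

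Tight cycles are among the most studied examples. For $\ell \ge 4$, the \emph{tight cycle} $\C_\ell$ has vertices $1,\ldots,\ell$, and its hyperedges are the triples of cyclically consecutive vertices. Deleting $\{\ell,1,2\}$ gives the \emph{tight cycle minus one hyperedge} $\Cm$. Thus, the hyperedges of $\Cm$ are the triples of consecutive terms of the sequence $1\,2\ldots \ell\,1$, and $\Cm[4] = \Km$. If $3 \mid \ell$, then $\Cm$ is tripartite and has Tur\'an density $0$ by a theorem of Erd\H{o}s~\cite{Erd}. The conjecture that $\pi(\Cm[5]) = 1/4$ appears in the problem list of Mubayi, Pikhurko, and Sudakov~\cite{MPS}.

Balogh and Luo~\cite{BL} proved that there is a constant $L$ such that $\pi(\Cm) = 1/4$ for all $\ell > L$ with $3 \nmid \ell$. Their proof, partly inspired by the work of Kam\v{c}ev, Letzter, and Pokrovskiy~\cite{KLP} on $\C_\ell$, combines a reduction to tournaments, a removal lemma, a stability theorem, and a cleaning argument. Lidick\'y, Mattes, and Pfender~\cite{LMP} and, independently, Bodn\'ar, Le\'on, Liu, and Pikhurko~\cite{BLLP} then settled the conjecture and showed that one can take $L=4$. Both of these proofs rely on large flag algebra computations. In this paper, we give a short proof of the same result by hand.

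\begin{theorem} \label{thm::main}
For every $\ell \ge 5$ not divisible by $3$, we have $\pi(\Cm) = 1/4$.
\end{theorem}

All three earlier proofs first locate a vertex partition resembling that of the extremal construction, and then recurse into its parts. We bypass this by proving the following bound directly.

\begin{theorem} \label{thm::count}
Every $\{\Km,\Cm[5]\}$-free $3$-graph on $n$ vertices has at most $(n^3-n)/24$ hyperedges.
\end{theorem}

We now outline the proof of Theorem~\ref{thm::main}. The lower bound comes from the well-known iterated blow-up of a hyperedge, see~\cite{MPS}. It also shows that Theorem~\ref{thm::count} is sharp whenever $n$ is a power of $3$.

\begin{construction} \label{con::E}
Let $\E_1$ be a single vertex. If $n \ge 3$ is a power of $3$, then $\E_n$ is formed by taking three copies of $\E_{n/3}$ on disjoint sets $V_1,V_2,V_3$ and adding every triple that meets all of $V_1,V_2,V_3$.
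\end{construction}

For the upper bound, the key notion is the following.

\begin{definition} \label{def::apex}
Let $x,y,z$ be distinct vertices of a $3$-graph $\mH$. We call $x$ an \emph{apex} of the triple $\{x,y,z\}$ if there is a vertex $u$ such that $\{x,y,u\}$ and $\{x,z,u\}$ are hyperedges of $\mH$.
\end{definition}

In other words, $y$ and $z$ have a common neighbor in the link graph of $x$. If $\mH$ is $\{\Km,\Cm[5]\}$-free, then a hyperedge has no apex and any other triple has at most one, see Lemma~\ref{lem::apex}. On the other hand, every graph has almost as many pairs with a common neighbor as it has edges, see Lemma~\ref{lem::graph}. Summing over the link graphs, we find that each hyperedge accounts for about three non-hyperedges, and this gives the density $1/4$. A standard blow-up argument then turns Theorem~\ref{thm::count} into Theorem~\ref{thm::main}.

Several ingredients have earlier sources. Our count is modeled on the bound of Kendall and Babington Smith~\cite{KS} for the number of cyclic triangles in a tournament, which Balogh and Luo~\cite{BL} brought to this problem. The inequality in Lemma~\ref{lem::graph} is not new. It underlies a lemma of Graham on $\C_5$-free $3$-graphs, presented with an inductive proof by Dvo\v{r}\'ak, Lidick\'y, Pfender, and Volec~\cite[Lemma~10]{DLPV}, where it supplies extra constraints for a flag algebra computation. We prove it by the averaging familiar from the friendship paradox~\cite{Fel}. The reduction from long cycles to short ones is taken from~\cite{BL}, and the passage from $\Cm[5]$ to $\{\Km,\Cm[5]\}$ is used in both~\cite{LMP} and~\cite{BLLP}. To our knowledge, the double counting of apexes is new.

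Theorem~\ref{thm::count} also applies to a question of B\'ar\'any and F\"uredi~\cite{BF}. Two triangles are \emph{$\eps$-similar} if their corresponding angles differ by less than $\eps$. Let $h(n,\tri,\eps)$ be the largest number of triangles $\eps$-similar to a given triangle $\tri$ that $n$ points in the plane can span. Below, ``almost every'' refers to the Lebesgue measure on triples of angles.

\begin{theorem} \label{thm::triangle}
For almost every triangle $\tri$, there is $\eps > 0$ such that $h(n,\tri,\eps) \le (n^3-n)/24$ for all $n$.
\end{theorem}

The iterated construction in~\cite{BF} attains this bound when $n$ is a power of $3$. Balogh, Clemen, and Lidick\'y~\cite{BCL} used flag algebras to prove the bound asymptotically, and exactly for powers of $3$. Balogh and Luo~\cite{BL} deduced the asymptotic form from their theorem on long cycles.

The paper is organized as follows. Section~\ref{sec::Pre} contains notation and the blow-up lemma. We prove Theorem~\ref{thm::count} in Section~\ref{sec::Com}, which uses no outside result. Theorems~\ref{thm::main} and~\ref{thm::triangle} are deduced in Sections~\ref{sec::Pro} and~\ref{sec::tri}, respectively.

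\section{Preliminaries} \label{sec::Pre}

We identify a graph or hypergraph $\mH$ with its set of edges, so $|\mH|$ is the number of edges, and we write $V(\mH)$ for the vertex set. A triple $\{x,y,z\}$ is often abbreviated to $xyz$. The \emph{link graph} $L(x)$ of a vertex $x$ in a $3$-graph $\mH$ has vertex set $V(\mH) \setminus \{x\}$ and edge set $\{\{y,z\} : xyz \in \mH\}$. Each hyperedge appears in three link graphs, so $\sum_x |L(x)| = 3|\mH|$.

A \emph{homomorphism} from $\F$ to $\G$ is a map $V(\F) \to V(\G)$ that sends every hyperedge onto a hyperedge. A \emph{tight walk} in $\G$ is a sequence of vertices, with repetitions allowed, in which any three consecutive terms form a hyperedge. A homomorphism from $\Cm$ to $\G$ is therefore the same thing as a tight walk of the form $w_1w_2\ldots w_\ell w_1$.

The only outside result needed for Theorem~\ref{thm::main} is the following classical theorem.

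\begin{theorem}[Erd\H{o}s~\cite{Erd}] \label{thm::Erdos}
Let $k \ge 2$ and $t \ge 1$ be integers and let $c>0$. If $n$ is large enough, then every $k$-uniform hypergraph with $n$ vertices and at least $cn^k$ hyperedges contains a complete $k$-partite $k$-uniform hypergraph with $t$ vertices in each part.
\end{theorem}

We use it through the standard blow-up lemma, see Section~2 in~\cite{Kee}. For completeness, we recall the usual proof by supersaturation~\cite{ES}.

\begin{lemma} \label{lem::blowup}
Let $\fG$ be a finite family of $3$-graphs. If a $3$-graph $\F$ has a homomorphism to every member of $\fG$, then $\pi(\F) \le \pi(\fG)$.
\end{lemma}

\begin{proof}
Let $\alpha = \pi(\fG)$ and $\eps > 0$, and fix $m \ge 3$ with $\ex(m,\fG) \le (\alpha+\eps)\binom{m}{3}$. Let $\mH$ have $n$ vertices and at least $(\alpha+2\eps)\binom{n}{3}$ hyperedges, where $n$ is large. We show that $\mH$ contains $\F$.

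By averaging, at least $\eps\binom{n}{m}$ of the $m$-subsets of $V(\mH)$ span more than $(\alpha+\eps)\binom{m}{3}$ hyperedges, and each of these contains a member of $\fG$. A fixed $k$-set lies in only $\binom{n-k}{m-k}$ of the $m$-subsets. Hence some $\G \in \fG$, say on vertex set $\{1,\ldots,k\}$, has $\Omega(n^k)$ embeddings into $\mH$. A uniformly random partition $V(\mH) = W_1 \cup \dots \cup W_k$ shows that, for some partition, $\Omega(n^k)$ of these embeddings send $i$ into $W_i$ for all $i$. Apply Theorem~\ref{thm::Erdos} to the $k$-partite hypergraph formed by their images. We get sets $U_i \subseteq W_i$ of size $|V(\F)|$ such that, whenever $hij \in \G$, every triple meeting $U_h$, $U_i$, and $U_j$ belongs to $\mH$. Now take a homomorphism $f$ from $\F$ to $\G$, and map the vertices $v$ of $\F$ to distinct vertices of the sets $U_{f(v)}$. This embeds $\F$ in $\mH$.
\end{proof}

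\section{Common neighbors in link graphs} \label{sec::Com}

In this section, we prove Theorem~\ref{thm::count}. For a graph $G$, let $p(G)$ be the number of unordered pairs of distinct vertices that have a common neighbor.

\begin{lemma} \label{lem::graph}
Every graph $G$ on $m$ vertices satisfies $p(G) \ge |G| - m/2$.
\end{lemma}

\begin{proof}
Deleting isolated vertices changes neither $p(G)$ nor $|G|$, so we may assume that there are none. Write $N(y)$ and $d(y)$ for the neighborhood and the degree of a vertex $y$. Let $s(y)$ be the number of vertices other than $y$ that have a common neighbor with $y$. If $u \in N(y)$, then $s(y)$ counts every vertex of $N(u) \setminus \{y\}$, so $s(y) + 1 \ge d(u)$. Averaging this over $u \in N(y)$ and summing over $y$, we get
\[
2p(G) + m = \sum_{y} \bigl(s(y)+1\bigr)
\ge \sum_{y} \sum_{u \in N(y)} \frac{d(u)}{d(y)}
= \sum_{\{u,y\} \in G} \left( \frac{d(u)}{d(y)} + \frac{d(y)}{d(u)} \right)
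\ge 2|G|. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem::apex}
In a $\{\Km,\Cm[5]\}$-free $3$-graph $\mH$, no hyperedge has an apex, and no triple of vertices has two apexes.
\end{lemma}

\begin{proof}
Let $x$ be an apex of $\{x,y,z\}$, and choose $u$ with $xyu, xzu \in \mH$. Then $u \notin \{x,y,z\}$. If $xyz \in \mH$, then $xyz$, $xyu$, $xzu$ form a copy of $\Km$. This proves the first statement.

Suppose that $y$ is also an apex of $\{x,y,z\}$, and choose $w$ with $yxw, yzw \in \mH$. Again $w \notin \{x,y,z\}$. If $w = u$, then $xyu$, $xzu$, $yzu$ form a copy of $\Km$. If $w \ne u$, then the vertices $z,u,x,y,w$ are distinct, and the consecutive triples of the sequence
\[
z\,u\,x\,y\,w\,z
\]
are the hyperedges $zux$, $uxy$, $xyw$, $ywz$. They form a copy of $\Cm[5]$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::count}]
Let $\mH$ be a $\{\Km,\Cm[5]\}$-free $3$-graph on $n$ vertices. A vertex $x$ is an apex of exactly $p(L(x))$ triples, and $L(x)$ has $n-1$ vertices. By Lemmas~\ref{lem::apex} and~\ref{lem::graph},
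\[
\binom{n}{3} - |\mH|
\;\ge\; \sum_{x \in V(\mH)} p(L(x))
\;\ge\; \sum_{x \in V(\mH)} \left( |L(x)| - \frac{n-1}{2} \right)
\;=\; 3|\mH| - \binom{n}{2}.
\]
Therefore, $4|\mH| \le \binom{n}{3} + \binom{n}{2} = (n^3-n)/6$.
\end{proof}

\section{Proof of Theorem~\ref{thm::main}} \label{sec::Pro}

It remains to check Construction~\ref{con::E} and to map $\Cm$ into the two small cycles.

\begin{claim} \label{cla::lower}
If $n$ is a power of $3$, then $|\E_n| = (n^3-n)/24$, and $\E_n$ is $\Cm$-free for every $\ell \ge 4$ not divisible by $3$.
\end{claim}

\begin{proof}
We use induction, the case $n=1$ being trivial. For $n = 3m$, we have
\[
|\E_n| = m^3 + 3 \cdot \frac{m^3-m}{24} = \frac{n^3-n}{24}.
\]
Suppose that $w_1 \ldots w_\ell w_1$ is a copy of $\Cm$ in $\E_n$. Consecutive hyperedges of this walk share two vertices. Hence, either all of its hyperedges lie inside the same $V_i$, or each of them meets all three parts. The first case contradicts the induction hypothesis. In the second case, the walk visits the three parts in a fixed cyclic order, so it can return to $w_1$ after $\ell$ steps only if $3 \mid \ell$.
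\end{proof}

\begin{claim} \label{cla::hom}
For every $\ell \ge 5$ not divisible by $3$, there are homomorphisms from $\Cm$ to $\Cm[5]$ and to $\Km$.
\end{claim}

\begin{proof}
The hyperedges of $\Cm[5]$ are $123$, $234$, $345$, and $451$. The tight walks
\[
1\,2\,3\,4\,5\,1 \qquad \textrm{and} \qquad 1\,3\,2\,4\,3\,5\,4\,1
\]
give homomorphisms from $\Cm$ to $\Cm[5]$ for $\ell = 5$ and $\ell = 7$. A tight walk starting with $w_1w_2w_3$ remains a tight walk if another copy of $w_1w_2w_3$ is put in front of it. This increases $\ell$ by $3$, so all the required values of $\ell$ are covered.

Finally, identifying vertex $5$ with vertex $2$ maps $\Cm[5]$ onto $\{123, 234, 124\}$, which is a copy of $\Km$. Composing the two maps gives a homomorphism from $\Cm$ to $\Km$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Letting $n$ tend to infinity through powers of $3$ in Claim~\ref{cla::lower}, we get $\pi(\Cm) \ge 1/4$. By Claim~\ref{cla::hom}, Lemma~\ref{lem::blowup}, and Theorem~\ref{thm::count}, we have
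\[
\pi(\Cm) \le \pi(\{\Km,\Cm[5]\}) \le \frac{1}{4}. \qedhere
\]
\end{proof}

\section{Almost similar triangles} \label{sec::tri}

For a finite set $P \subseteq \mathbb{R}^2$, let $\mH(P,\tri,\eps)$ be the $3$-graph on $P$ whose hyperedges are the triangles that are $\eps$-similar to $\tri$. B\'ar\'any and F\"uredi found a list of $3$-graphs that cannot occur in it for a typical $\tri$. We need only two members of their list.

\begin{proposition}[B\'ar\'any and F\"uredi~\cite{BF}, see also Lemma~2.2 in~\cite{BCL}] \label{pro::BF}
For almost every triangle $\tri$, there is $\eps>0$ such that $\mH(P,\tri,\eps)$ is $\{\Km,\Cm[5]\}$-free for every finite set $P \subseteq \mathbb{R}^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm::triangle}]
Take $\tri$ and $\eps$ as in Proposition~\ref{pro::BF}. By Theorem~\ref{thm::count}, every set $P$ of $n$ points satisfies $|\mH(P,\tri,\eps)| \le (n^3-n)/24$.
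\end{proof}

\section{Concluding remarks}

The proof needs no recursion because both lemmas of Section~\ref{sec::Com} are tight on all levels of $\E_n$ at once. Every link graph of $\E_n$ is a disjoint union of balanced complete bipartite graphs, one for each level, and every triple that is not a hyperedge has exactly one apex.

The papers~\cite{LMP} and~\cite{BLLP} also describe the structure of extremal $\Cm[5]$-free $3$-graphs and determine $\ex(n,\Cm[5])$ up to $O(n)$. We have not reproved these finer results.

Falgas-Ravry and Vaughan~\cite{FV} conjectured that $\pi(\{\Km,\C_5\}) = 1/4$, which would strengthen Theorem~\ref{thm::main}. Our argument does not apply as it stands, since a triple in a $\{\Km,\C_5\}$-free $3$-graph can have two apexes. It would be enough to show that every such $3$-graph $\mH$ on $n$ vertices satisfies $\sum_x p(L(x)) \le \binom{n}{3} - |\mH| + o(n^3)$, and we do not know whether this holds.

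\end{document}
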